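\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\mono{\rightarrowtail}
\def\epi{\twoheadrightarrow}
\def\hl{H\ZZ\text{-}\mathrm{length}}
\def\ext{{\textstyle\bigwedge^2}}

\title[Image filtrations and the $H\ZZ$-localization tower]{Image filtrations and the length of the $H\ZZ$-localization tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $H\ZZ$-localization and the $H\ZZ$-length of the finitely presented groups $M\rtimes C$ with $M$ abelian and $C$ infinite cyclic. This settles a conjecture of Ivanov and Mikhailov. The length is always less than $\omega+\omega$, as they predicted, but their bound $\omega+n$ is false for every $n\geq 2$, and the sharp bound is $\omega+2n-1$. We also prove that the $H\ZZ$-length of a countable group is at most $\omega_1$, and that a countable metabelian group attains this value. The computations reduce the length to the transfinite image filtration of an inverse sequence.
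\end{abstract}

\maketitle

\section*{Introduction}

Bousfield showed that localization of spaces with respect to integral homology acts on fundamental groups by an algebraic functor, the $H\ZZ$-localization $G\to EG$ \cite{B75}. He constructed $EG$ from a transfinite tower, whose terms are the quotients $EG/\gamma_\alpha(EG)$ by the lower central series \cite{B77}. The least $\alpha$ with $\gamma_\alpha(EG)=1$ is called the \emph{$H\ZZ$-length} of $G$. It is hard to compute even for small groups. Bousfield found that it exceeds $\omega$ for the Klein bottle group. Ivanov and Mikhailov proved that it equals $\omega+1$ for this group \cite{IM18}, and that it is at least $\omega+\omega$ for non-cyclic free groups \cite{IM21}.

The main subject of \cite{IM18} is the following class of groups. Let $C=\langle t\rangle$ be infinite cyclic. A $\ZZ[C]$-module $M$ is \emph{tame} if $M\rtimes C$ is finitely presented. By Bieri and Strebel \cite[Th.~C]{BS78}, a tame module is finitely generated, its torsion subgroup is finite, $M\otimes\QQ$ is finite dimensional, and the generator $t$ can be chosen so that its minimal polynomial on $M\otimes \QQ$ is integral. We write this polynomial as
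\[
\mu=(X-1)^m f,\qquad f=f_1^{m_1}\cdots f_l^{m_l},\qquad f(1)\neq 0,
\]
with distinct monic irreducible $f_i\in\ZZ[X]$, and we set
\[
n(M)=\max\bigl(\{m_i\mid f_i(0)=\pm1,\ f_i(1)\neq\pm1\}\cup\{0\}\bigr).
\]
Ivanov and Mikhailov conjectured that $\hl(M\rtimes C)\leq\omega+n(M)$ whenever $f(1)\neq\pm1$, and in particular that the length is less than $\omega+\omega$ for every tame $M$ \cite[Introduction]{IM18}. They proved this for $n(M)\leq 1$. They also gave an example with $n(M)=2$ and length at least $\omega+2$. As far as we know, no finite bound on the part of the length beyond $\omega$ has been obtained in general.

Our approach comes from the work of Carelli and Ivanov on the vanishing of ${\lim}^1$ \cite{CI}. They iterate transfinitely the operation of taking images in an inverse sequence $S$, and denote by $\mathrm{len}(S)$ the stage at which this filtration stops. They call $S$ \emph{local} if $\lim S={\lim}^1S=0$, and they point out an analogy between local inverse sequences and $H\ZZ$-local groups. We turn the analogy into a method of computation. A $\ZZ[C]$-module $W$ defines an inverse sequence $S(W)$ with all maps equal to $t-1$. Extensions by modules with local $S(W)$ preserve $H\ZZ$-locality, and the image filtration of $S(W)$ reappears in the lower central series.

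Call $(i,j)$ a \emph{reciprocal pair} if $f_i(1),f_j(1)\neq\pm1$ and some root of $f_i$ is inverse to a root of $f_j$. We allow $i=j$. Set
\[
e(M)=\max\bigl(\{m_i+m_j-1\mid (i,j)\text{ is a reciprocal pair}\}\cup\{0\}\bigr).
\]
Let $\widehat M$ be the $(t-1)$-adic completion of $M$. Our first result is the following (Prop.~\ref{prop:len} and Th.~\ref{th:tame}).

\begin{theorem*}
Let $M$ be tame and $P=\mathrm{Coker}(\ext M\to\ext\widehat M)$. Then $\mathrm{len}(S(P))=e(M)$, and
\[
\hl(M\rtimes C)\leq\omega+e(M),
\]
with equality if $f(1)\neq\pm1$.
\end{theorem*}

The proof describes $E(M\rtimes C)$ explicitly. The theorem confirms the bound $\omega+\omega$ and refutes the bound $\omega+n(M)$. Indeed, the module $\ZZ[t]/(t+1)^n$ has $n(M)=n$ and gives length $\omega+2n-1$. For $n=2$ this is the example of Ivanov and Mikhailov, whose length is therefore $\omega+3$.

It is then natural to ask how long the tower can be without the finiteness assumptions. The lower central series of a countable group stops at a countable ordinal, but $EG$ is usually uncountable. Our second result gives the exact bound (Th.~\ref{th:upper}, \ref{th:fg} and \ref{th:omega1}).

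\begin{theorem*}
Every countable group has $H\ZZ$-length at most $\omega_1$, and there is a countable metabelian group of $H\ZZ$-length $\omega_1$. The supremum of the $H\ZZ$-lengths of finitely generated solvable groups is also $\omega_1$.
\end{theorem*}

For every countable ordinal, the variant of Walker's group in \cite[\S5]{CI} gives a local inverse sequence with an image filtration of that length. We use similar modules, indexed by well-founded trees, and show that the localization of a single countable group detects all of them. In both theorems the elements of $\gamma_\omega(EG)$ come from commutators between elements of completed abelian subgroups. This phenomenon was discovered by Bousfield for the Klein bottle group and was developed in \cite{IM18}. The upper bound $\omega_1$ rests on a boundedness theorem of descriptive set theory. Barnea and Shelah obtained a bound of the same kind for an Ulm length in a different setting \cite{BaS}.

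Our group of length $\omega_1$ has infinitely generated abelianization, and the proof depends on this. We do not know the answer to the following question.

\begin{question*}
Is there a finitely generated group of $H\ZZ$-length $\omega_1$?
\end{question*}

\section{Local groups and local inverse sequences}

\subsection{$H\ZZ$-localization}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Homology has integer coefficients. An \emph{$H\ZZ$-map} is a homomorphism inducing an isomorphism on $H_1$ and an epimorphism on $H_2$. A group $\Gamma$ is \emph{$H\ZZ$-local} if every $H\ZZ$-map $G_1\to G_2$ induces a bijection $\mathrm{Hom}(G_2,\Gamma)\to\mathrm{Hom}(G_1,\Gamma)$. We use three results of Bousfield \cite{B75}, \cite[\S3]{B77}.
\begin{itemize}
\item[(B1)] Every group $G$ has an $H\ZZ$-map $\eta:G\to EG$ to an $H\ZZ$-local group, and it is unique up to isomorphism.
\item[(B2)] The class of $H\ZZ$-local groups contains the trivial group and is closed under limits and central extensions.
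\item[(B3)] If $\Gamma$ is $H\ZZ$-local, then $\gamma_\alpha(\Gamma)=1$ for some $\alpha$. Consequently a subgroup $K$ with $K\subseteq[K,\Gamma]$ is trivial.
\end{itemize}

The next lemma is a special case of the description of $H\ZZ$-local groups by equations, due to Farjoun, Orr and Shelah \cite{FOS}.

\begin{lemma}\label{lemma:equations}
Let $\Gamma$ be $H\ZZ$-local and $a_n,q_n\in\Gamma$ for $n\geq0$. Then the system $d_n=a_n[d_{n+1},q_n]$ has a unique solution in $\Gamma$.
\end{lemma}
\begin{proof}
Attach to $B\Gamma$ a circle for each unknown and a $2$-cell for each equation. In the relative chain complex the boundary of the $n$-th $2$-cell is the $n$-th circle. So the inclusion of $B\Gamma$ is a homology equivalence, and it induces an $H\ZZ$-map $\Gamma\to\Gamma'$ on fundamental groups. Solutions correspond to retractions $\Gamma'\to\Gamma$, and there is exactly one retraction.
\end{proof}

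\subsection{Inverse sequences defined by a module}

Set $\Lambda=\ZZ[C]$ and $x=t-1$. For a $\Lambda$-module $W$ we have $[w,t]=xw$ in $W\rtimes C$. Consider the inverse sequence
\[
S(W):\qquad W\xleftarrow{\ x\ }W\xleftarrow{\ x\ }W\xleftarrow{\ x\ }\cdots.
\]
As in \cite[\S5.1]{CI}, its image filtration consists of the sequences $S(x^\alpha W)$, where $x^{\alpha+1}W=x(x^\alpha W)$ and intersections are taken at limit ordinals. So $\mathrm{len}(S(W))$ is the least $\alpha$ with $x^\alpha W=x^{\alpha+1}W$. The sequence $S(W)$ is local if and only if every system $u_i=a_i+xu_{i+1}$ with $a_i\in W$ has a unique solution. Writing $\Lambda[x^{-1}]$ as a telescope, we also get
\begin{equation}\label{eq:ext}
\mathrm{Hom}_\Lambda(\Lambda[x^{-1}],W)=\lim S(W),\qquad \mathrm{Ext}^1_\Lambda(\Lambda[x^{-1}],W)={\lim}^1S(W),
\end{equation}
and the higher Ext groups vanish.

The following lemma links the two notions of locality. It is in the spirit of Bousfield's theory of $H\ZZ$-local modules \cite{B77}.

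\begin{lemma}\label{lemma:extension}
Let $W\mono\Gamma\epi\Gamma_0$ be an extension in which $\Gamma_0$ is $H\ZZ$-local, $W$ is a $\Lambda$-module, and $\Gamma_0$ acts on $W$ through a homomorphism $\Gamma_0\to C$. If $S(W)$ is local, then $\Gamma$ is $H\ZZ$-local.
\end{lemma}
\begin{proof}
Take an $H\ZZ$-map $G_1\to G_2$ and a homomorphism $G_1\to\Gamma$. The composite $G_1\to\Gamma_0$ extends uniquely to $G_2$, so $G_2$ acts on $\Lambda$ and on $W$. Let $K$ be the relative chain complex of $BG_1\to BG_2$ with coefficients in $\Lambda$. It consists of free $\Lambda$-modules, and $H_i(K/xK)=0$ for $i\leq2$. Hence $x$ is bijective on $H_0(K)$ and $H_1(K)$, and surjective on $H_2(K)$.

By \eqref{eq:ext}, $\mathrm{Ext}^*_\Lambda(L,W)=0$ for free $\Lambda[x^{-1}]$-modules $L$, and therefore for all $\Lambda[x^{-1}]$-modules. Also $\mathrm{Hom}_\Lambda(H_2(K),W)=0$, because $\lim S(W)=0$. The universal coefficient spectral sequence shows that $\mathrm{Hom}_\Lambda(K,W)$ has no cohomology in degrees $\leq2$. Thus $H^i(G_2,W)\to H^i(G_1,W)$ is bijective for $i\leq1$ and injective for $i=2$. In particular, restriction is a bijection on derivations with values in $W$.

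The pullback of the extension to $G_2$ splits over $G_1$, so it splits. Its sections over $G_2$ and over $G_1$ are torsors under the groups of derivations, so they correspond bijectively. Hence $G_1\to\Gamma$ has a unique extension to $G_2$.
\end{proof}

\section{The localization of $M\rtimes C$ for a tame module}

\subsection{The completion}

In this section $M$ is tame, $G=M\rtimes C$ and $e=e(M)$. We denote by $\bar M$ the image of $M$ in $\widehat M=\lim M/x^nM$. Since $\Lambda$ is Noetherian, completion is exact on finitely generated modules, and $\widehat M/x^n\widehat M=M/x^nM$. Tensor products and exterior squares are taken over $\ZZ$, with the diagonal action of $t$.

Let $r>0$ annihilate the torsion of $M$, and let $q$ be the product of the $f_i^{m_i}$ with $f_i(1)\neq\pm1$. The remaining factors $f_i(t)$ are units in $\ZZ[[x]]$, so $rx^mq(t)$ annihilates $\widehat M$. We set
\[
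U=rq(t)\widehat M,\qquad U'=rx^m\widehat M.
\]
Then $x^mU=0$ and $q(t)U'=0$.

\begin{lemma}\label{lemma:completion}
The groups $\widehat M/\bar M$ and $P=\mathrm{Coker}(\ext M\to\ext\widehat M)$ are divisible. Moreover,
\[
\widehat M=\bar M+U',\qquad U\subseteq\bar M,\qquad rq(1)^m\widehat M\subseteq U+U'.
\]
\end{lemma}
\begin{proof}
For a prime $\ell$ the module $M/\ell M$ is finite, so it maps onto its completion $\widehat M/\ell\widehat M$. Hence $\widehat M=\bar M+\ell\widehat M$, which gives both divisibility statements. Combining $\widehat M=\bar M+r\widehat M$ with $\widehat M=\bar M+x^m\widehat M$ we get the first formula. Multiplying it by $rq(t)$ gives the second. The third holds because $q(1)^m$ lies in the ideal generated by $q(t)$ and $x^m$.
\end{proof}

\begin{lemma}\label{lemma:tensor}
Let $Y,Y'$ be $\Lambda$-modules annihilated by $\nu(t),\nu'(t)$, where $\nu,\nu'\in\ZZ[X]$ are monic with non-zero constant terms. Let $k$ be the maximum of $a+a'-1$ over all $\lambda\in\mathbb C$ such that $\lambda$ is a root of $\nu$ of multiplicity $a\geq1$ and $\lambda^{-1}$ is a root of $\nu'$ of multiplicity $a'\geq 1$. Put $k=0$ if there is no such $\lambda$. If a quotient module $Z$ of $Y\otimes Y'$ is a divisible group, then $x^kZ=x^{k+1}Z$.
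\end{lemma}
\begin{proof}
The ring $\ZZ[X]/(\nu)\otimes\ZZ[X]/(\nu')$ acts on $Y\otimes Y'$, and $t$ acts as $X\otimes X$. This ring is free abelian of finite rank, so the minimal polynomial of $X\otimes X$ is integral and annihilates $Y\otimes Y'$. Over $\mathbb C$, the tensor product of Jordan blocks of sizes $a,a'$ with non-zero eigenvalues $\lambda,\lambda'$ has eigenvalue $\lambda\lambda'$, and its largest block has size $a+a'-1$. So the minimal polynomial is $(X-1)^k\kappa$ with $\kappa(1)\neq0$. It follows that $x^kZ=\kappa(1)x^kZ\subseteq x^{k+1}Z$.
\end{proof}

\subsection{The image filtration of $S(P)$}

\begin{lemma}\label{lemma:summands}
The $\QQ[t]$-module $\widehat M\otimes\QQ$ is a direct sum of primary cyclic modules. If $f_i(1)\neq\pm1$, then infinitely many of the summands are isomorphic to $\QQ[t]/(f_i^{m_i})$.
\end{lemma}
\begin{proof}
The first statement holds for every module over a principal ideal domain with non-zero annihilator. Set $h=\mu/f_i$. Then $h(t)$ annihilates all the summands except those isomorphic to $\QQ[t]/(f_i^{m_i})$. So it suffices to show that $h(t)\widehat M\otimes\QQ$ is uncountable.

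Since $\mu$ is the minimal polynomial, $h(t)M$ contains an element $v$ of infinite order. Replacing $v$ by $rv$, we may assume $f_i(t)v=0$. Every non-zero ideal of the domain $R=\Lambda/(f_i)$ contains a non-zero integer, so $\Lambda v\cong R$. Hence the completion $\widehat R$ embeds in $h(t)\widehat M$. It is torsion-free, being flat over $R$. It is uncountable, because $x^nR/x^{n+1}R\cong\ZZ/f_i(1)\neq0$ for all $n$.
\end{proof}

\begin{proposition}\label{prop:len}
$\mathrm{len}(S(P))=e$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:completion}, $P=rP$ is a quotient of $(r\widehat M)\otimes U'$. The two factors are annihilated by $x^mq(t)$ and $q(t)$. As $q(1)\neq0$, Lemma \ref{lemma:tensor} applies with $k=e$ and gives $x^eP=x^{e+1}P$.

Suppose that $e=m_i+m_j-1$ for a reciprocal pair $(i,j)$. The image of $M\otimes\QQ$ lies in finitely many summands of $\widehat M\otimes\QQ$. By Lemma \ref{lemma:summands} there are two further summands $Y_i\cong\QQ[t]/(f_i^{m_i})$ and $Y_j\cong\QQ[t]/(f_j^{m_j})$, distinct even if $i=j$. The projection to $Y_i\oplus Y_j$ kills $\bar M$, so it induces an epimorphism $P\otimes\QQ\epi Y_i\otimes Y_j$. On the target, $t$ has a Jordan block of size $e$ with eigenvalue $1$. Therefore $x^{e-1}P\neq x^eP$.
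\end{proof}

\subsection{Construction of the localization}

Set $D=P/x^eP$. Then
\[
S(x^eP)\mono S(P)\epi S(D)
\]
is the decomposition of $S(P)$ into an epimorphic part and a local part from \cite[\S1.3]{CI}. We show that $D$ is the transfinite part of $EG$.

Let $\beta:\ext\widehat M\epi D$ be the projection. Since $D$ is divisible, $H^2(A,D)=\mathrm{Hom}(\ext A,D)$ for every abelian group $A$ acting trivially. So $\beta$ defines a central extension
\[
D\mono N\epi\widehat M
\]
with commutator map $\beta$, and $[N,N]=D$. As $\beta$ is equivariant, $N$ has an automorphism $\theta$ which induces $t$ on $D$ and on $\widehat M$. As $\beta$ vanishes on $\ext\bar M$, the extension has a homomorphic section $s$ over $\bar M$. Then $\theta(s(a))=s(ta)\delta(a)$ for a homomorphism $\delta:\bar M\to D$. Extend $\delta$ to $\widehat M$, using divisibility, and replace $\theta(y)$ by $\theta(y)\delta(\bar y)^{-1}$, where $\bar y$ is the image of $y$ in $\widehat M$. Now $s$ is equivariant, and it defines a homomorphism $G\to\Gamma:=N\rtimes_\theta C$.

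\begin{theorem}\label{th:tame}
The homomorphism $G\to\Gamma$ is the $H\ZZ$-localization of $G$, and $\gamma_{\omega+k}(\Gamma)=x^kD$ for all $k\geq0$. Hence $\hl(G)\leq\omega+e$, with equality if $f(1)\neq\pm1$.
\end{theorem}
\begin{proof}
The group $\Gamma/D=\widehat M\rtimes C$ is the limit of the nilpotent groups $(M/x^nM)\rtimes C$, and $\Gamma$ is obtained from it by $e$ central extensions. So $\Gamma$ is $H\ZZ$-local by (B2). The map $H_1G\to H_1\Gamma$ is an isomorphism, because $H_1N=\widehat M$ and $\widehat M/x\widehat M=M/xM$.

To treat $H_2$ we compare the Wang sequences
\[
(H_2M)_C\mono H_2G\epi M^C,\qquad (H_2N)_C\mono H_2\Gamma\epi\widehat M^C.
\]
By exactness of completion, $M^C\to\widehat M^C$ is an isomorphism. So it suffices to prove $J=xJ$ for $J=\mathrm{Coker}(H_2M\to H_2N)$. Ganea's exact sequence \cite{Ga}
\[
\widehat M\otimes D\xrightarrow{\ \chi\ }H_2N\longrightarrow\ext\widehat M\xrightarrow{\ \beta\ }D\longrightarrow0
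\]
gives an exact sequence of modules $\widehat M\otimes D\to J\to x^eP\to0$. Multiplication by $x$ is surjective on $x^eP$. It remains to show that it is surjective on the image of $\chi$.

Since $D$ is divisible, Lemma \ref{lemma:completion} shows that $\widehat M\otimes D$ is the sum of the images of $U\otimes D$ and $U'\otimes D$. Multiplication by $x$ is surjective on $U'\otimes D$, by Lemma \ref{lemma:tensor} with $k=0$. We claim that $\chi$ vanishes on $U\otimes D$.

Let $Z=\beta(U\wedge\widehat M)$. For $u\in U\subseteq\bar M$ the map $\beta(u\wedge-)$ factors through $\widehat M/\bar M$. Hence $Z$ is divisible and is a quotient of $U\otimes U'$. Lemma \ref{lemma:tensor} gives $Z=xZ$, and so $Z=0$ because $x^eD=0$. Thus the preimage of $U$ in $N$ is central. Write $N=F/R$ with $F$ free, and put $\bar F=F/[F,R]$. Under Hopf's formula, $\chi(a\otimes d)$ is the commutator in $\bar F$ of lifts of $a$ and $d$. The preimage $\tilde U$ of $U$ in $\bar F$ satisfies $[[\tilde U,\bar F],\bar F]=1$. By the three subgroups lemma it commutes with $[\bar F,\bar F]$. Every element of $D$ lifts to $[\bar F,\bar F]$, and the claim follows. So $G\to\Gamma$ is an $H\ZZ$-map and $\Gamma=EG$.

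By Stallings' theorem \cite{St}, an $H\ZZ$-map induces isomorphisms on the quotients by $\gamma_n$ for finite $n$. The map $G\to\Gamma/D$ also induces such isomorphisms, so $D\subseteq\gamma_n(\Gamma)$ for all $n$. Since $\Gamma/D$ is residually nilpotent, $\gamma_\omega(\Gamma)=D$. As $D$ is central in $N$, we get $\gamma_{\omega+k}(\Gamma)=x^kD$. By Proposition \ref{prop:len} this group is trivial exactly when $k\geq e$. Finally, if $f(1)\neq\pm1$, then $x^n\widehat M\neq0$ for all $n$ by Lemma \ref{lemma:summands}, so $\Gamma$ is not nilpotent.
\end{proof}

\begin{corollary}
For every tame $M$ we have $\hl(M\rtimes C)<\omega+\omega$. For $n\geq1$, the largest $H\ZZ$-length of $M\rtimes C$ with $n(M)=n$ is $\omega+2n-1$.
\end{corollary}
\begin{proof}
If $(i,j)$ is a reciprocal pair, then the roots of $f_i$ and $f_j$ are algebraic units. So $f_i(0),f_j(0)=\pm1$ and $m_i,m_j\leq n(M)$. The module $\ZZ[t]/(t+1)^n$ has $f(1)=2^n$ and $e(M)=2n-1$.
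\end{proof}

\begin{remark}
The smallest counterexample to the conjecture can be seen directly. Let $M=\ZZ^2$ with $te_1=-e_1$ and $te_2=e_1-e_2$. Then $\widehat M=\ZZ_2^2$ and $x^3P=0$. For $2$-adic integers $u,v$ we have
\[
x^2(ue_2\wedge ve_2)=2\,ue_1\wedge ve_1.
\]
This element is non-zero in $P$ when $u$ and $v$ are linearly independent over $\QQ$. So the length is $\omega+3$, while $n(M)=2$.
\end{remark}

\section{An upper bound for countable groups}

We use the boundedness theorem \cite[\S31]{Ke}: if an analytic set of linear orders on $\omega$ consists of well-orders, then their order types are bounded by a countable ordinal.

\begin{lemma}\label{lemma:countable}
Let $G$ be countable, $\Gamma=EG$ and $\alpha<\omega_1$. Every countable subset of $\Gamma$ lies in a countable subgroup $H\supseteq\eta(G)$ such that $G\to H$ is an $H\ZZ$-map and
\[
\gamma_{\beta+1}(\Gamma)\cap H\subseteq[\gamma_\beta(\Gamma)\cap H,H]\qquad\text{for } 1\leq\beta\leq\alpha.
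\]
\end{lemma}
\begin{proof}
Let $H_{(0)}$ be generated by the given subset and $\eta(G)$. Homology commutes with directed unions, and $\eta$ is an $H\ZZ$-map. So a countable subgroup $H_{(n)}$ lies in a countable subgroup $H_{(n+1)}$ with the following properties.
\begin{enumerate}
\item The kernel of $H_1(H_{(n)})\to H_1(\Gamma)$ dies in $H_1(H_{(n+1)})$.
\item The image of $H_2(H_{(n)})$ in $H_2(H_{(n+1)})$ lies in the image of $H_2(G)$.
\item $\gamma_{\beta+1}(\Gamma)\cap H_{(n)}\subseteq[\gamma_\beta(\Gamma)\cap H_{(n+1)},H_{(n+1)}]$ for $1\leq\beta\leq\alpha$.
\end{enumerate}
Take $H=\bigcup_nH_{(n)}$.
\end{proof}

\begin{theorem}\label{th:upper}
If $G$ is countable, then $\hl(G)\leq\omega_1$.
\end{theorem}
\begin{proof}
Let $\Gamma=EG$ and $w\in\gamma_{\omega_1}(\Gamma)$. Fix a countable subgroup $H\subseteq\Gamma$ containing $w$ and $\eta(G)$ such that $G\to H$ is an $H\ZZ$-map. Let $\mathcal L$ be the set of linear orders $\prec$ on $\omega$ for which there exist a countable group $H'$, an $H\ZZ$-map $j:H\to H'$ and normal subgroups $K_l\subseteq H'$, $l\in\omega$, such that
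\[
j(w)\in K_l\ \text{ for all } l,\qquad K_l\subseteq[K_{l'},H']\ \text{ whenever } l'\prec l.
\]
These data can be coded by a subset of $\omega$. The conditions are Borel in the code: when homology is computed by the bar complex, they involve only quantifiers over countable sets. Hence $\mathcal L$ is analytic.

For an infinite countable ordinal $\alpha$, apply Lemma \ref{lemma:countable} to the subset $H$, and call the resulting subgroup $H'$. The inclusion $H\to H'$ is an $H\ZZ$-map, because $G\to H$ and $G\to H'$ are. The subgroups $\gamma_{1+\beta}(\Gamma)\cap H'$ for $\beta<\alpha$ show that $\mathcal L$ contains an order of type $\alpha$.

By the boundedness theorem, some order in $\mathcal L$ has an infinite descending sequence $l_0\succ l_1\succ\cdots$. For the corresponding data, $K=\bigcup_nK_{l_n}$ is a subgroup with $j(w)\in K\subseteq[K,H']$. The inclusion $H\to\Gamma$ extends along $j$ to a homomorphism $H'\to\Gamma$, which kills $K$ by (B3). Thus $w=1$.
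\end{proof}

\section{Examples of groups with long towers}

\subsection{Local modules with a long image filtration}

A \emph{tree} is a non-empty set $T$ of finite sequences of natural numbers that is closed under initial segments. For $\tau\neq\varnothing$ we denote by $\tau^-$ the sequence $\tau$ without its last entry. If $T$ has no infinite branch, its nodes have ranks $\rho(\sigma)=\sup\{\rho(\tau)+1\mid\tau\in T,\ \tau^-=\sigma\}$. Every countable ordinal occurs as $\rho(\varnothing)$ for some tree. In this section we fix an infinite ordinal $\alpha<\omega_1$ and a tree $T$ with $\rho(\varnothing)=\alpha$.

Write $\langle\!\langle h\rangle\!\rangle$ for the normal closure of $h$. Induction on the rank shows that for elements $h_\sigma$, $\sigma\in T$, of any group $\Gamma$,
\begin{equation}\label{eq:depth}
h_{\tau^-}\in[\langle\!\langle h_\tau\rangle\!\rangle,\Gamma]\ \text{ for all }\tau\in T\setminus\{\varnothing\}
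\qquad\Longrightarrow\qquad h_\varnothing\in\gamma_\alpha(\Gamma).
\end{equation}

The following module is an analogue of the group of \cite[\S5.2]{CI}, with $x$ in place of a prime.

\begin{lemma}\label{lemma:walker}
There is a $\QQ[C]$-module $W$ with elements $w_\sigma$, $\sigma\in T$, such that $S(W)$ is local, $w_\varnothing\neq0$, and $xw_\tau=w_{\tau^-}$ for all $\tau\neq\varnothing$.
\end{lemma}
\begin{proof}
Let $W_0$ be the rational vector space with basis $(w_\sigma)_{\sigma\in T}$, and set $xw_\tau=w_{\tau^-}$ and $xw_\varnothing=0$. The operator $x$ is locally nilpotent, so $W_0$ is a module over $R=\QQ[C]$. If $u=xu'$, then every node in the support of $u$ is of the form $\tau^-$ with $\tau$ in the support of $u'$. As $T$ has no infinite branch, $\lim S(W_0)=0$.

Put $K=R[x^{-1}]$ and $W=\mathrm{Ext}^1_R(K/R,W_0)$. The analogue of \eqref{eq:ext} over $R$ gives $\mathrm{Hom}_R(K,W_0)=0$. Hence the connecting map $W_0\to W$ is injective, and $\mathrm{Hom}_R(K/R,W_0)=0$. Since $R$ is a principal ideal domain, $W\simeq\mathrm{RHom}_R(K/R,W_0)[1]$. Finally, $K\otimes^{\mathrm L}_RK/R=0$ implies $\mathrm{RHom}_R(K,W)=0$, so $S(W)$ is local.
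\end{proof}

We now put $W$ into a group. Let $A_0$ be a $\QQ[C]$-module with local $S(A_0)$, and set $V=\QQ[[y]]$ and $A=A_0[[y]]$. Suppose that $\beta:V\times A\to W$ is biadditive and satisfies
\begin{equation}\label{eq:balanced}
\beta((1+y)v,a)=\beta(v,(1+y)a),\qquad\beta(v,ta)=t\beta(v,a).
\end{equation}
Let $\mathcal H$ be the set $V\times A\times W$ with the product
\[
(v,a,u)(v',a',u')=(v+v',\,a+a',\,u+u'+\beta(v,a')).
\]
The commutator of $(v,0,0)$ and $(0,a,0)$ is $(0,0,\beta(v,a))$. By \eqref{eq:balanced}, the free abelian group $\langle g,t\rangle$ acts on $\mathcal H$ by
\[
(v,a,u)^g=((1+y)v,\,(1+y)^{-1}a,\,u),\qquad(v,a,u)^t=(v,ta,tu).
\]
We denote by $\Pi(\beta)$ the group $\mathcal H\rtimes\langle g,t\rangle$. It is solvable of derived length at most three.

\begin{lemma}\label{lemma:Pi}
The group $\Pi(\beta)$ is $H\ZZ$-local.
\end{lemma}
\begin{proof}
The quotient $\Pi(\beta)/W$ is the limit of the groups $(V/y^nV\times A/y^nA)\rtimes\langle g,t\rangle$. Each of them is built from $\langle g,t\rangle$ by finitely many extensions, whose kernels are the trivial module $\QQ$ and the module $A_0$. The action on these kernels, and on $W$, factors through the projection to $\langle t\rangle$. The assertion follows from Lemma \ref{lemma:extension} and (B2).
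\end{proof}

\subsection{Finitely generated groups}

The next construction follows P.~Hall's way of producing finitely generated solvable groups with a prescribed centre \cite{Ha}.

\begin{theorem}\label{th:fg}
For every countable ordinal $\alpha$ there is a four-generator solvable group of derived length at most three whose $H\ZZ$-length exceeds $\alpha$.
\end{theorem}
\begin{proof}
We may assume that $\alpha$ is infinite. Enumerate $T$ as $\sigma_0,\sigma_1,\dots$, and choose a $\QQ$-linear map $\ell:\QQ[[y]]\to W$ with $\ell(y^n)=w_{\sigma_n}$. Take $A_0=\QQ[[x]]$, so that $A=\QQ[[x,y]]$. For $a=\sum a_ix^i$ with $a_i\in\QQ[[y]]$, let $(u_i)$ be the unique solution of $u_i=\ell(a_i)+xu_{i+1}$ in $W$, and put $\lambda(a)=u_0$. Then $\lambda:A\to W$ is a $\Lambda$-linear extension of $\ell$, and $\beta(v,a)=\lambda(va)$ satisfies \eqref{eq:balanced}.

Let $G\subseteq\Pi(\beta)$ be generated by $(1,0,0)$, $(0,1,0)$, $g$ and $t$. It contains all the elements $(y^n,0,0)$, and hence all the elements $h_\sigma=(0,0,w_\sigma)$. Since $h_{\tau^-}=[h_\tau,t]$, we have $h_\varnothing\in\gamma_\alpha(G)$ by \eqref{eq:depth}. The inclusion $G\to\Pi(\beta)$ factors through $EG$ by Lemma \ref{lemma:Pi}. So $\eta(h_\varnothing)$ is a non-trivial element of $\gamma_\alpha(EG)$.
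\end{proof}

\subsection{A countable metabelian group of length $\omega_1$}

We now define one group which does not depend on $T$. Here $\sigma$ runs over all finite sequences of natural numbers, and $\tau$ over the non-empty ones. Let $Q$ be the free abelian group with basis consisting of $t$ and the symbols $g_\tau$. Let $M=\ZZ[Q]/(t-1)$, with generator $c$. Let $B$ be the $\ZZ[Q]$-module with generators $b_\sigma$ and relations
\[
(g_\tau-1)z_\tau=0,\qquad\text{where }z_\tau=b_{\tau^-}-(t-1)b_\tau.
\]
We set $G=(M\oplus B)\rtimes Q$.

\begin{theorem}\label{th:omega1}
The countable metabelian group $G$ has $H\ZZ$-length $\omega_1$.
\end{theorem}

The rest of this subsection contains the proof. Put $\Gamma=EG$, and denote elements of $G$ and their images in $\Gamma$ by the same letters. Choose a sequence $\tau_0,\tau_1,\dots$ in $T\setminus\{\varnothing\}$ in which every element occurs infinitely often. The field $\QQ(y)$ is countable, so we can choose $\varepsilon_n\in\{0,1\}$ such that $v_0=\sum\varepsilon_ny^n$ is not a rational function. By Lemma \ref{lemma:equations} there are unique $d_n\in\Gamma$ with
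\begin{equation}\label{eq:d}
d_n=c^{\varepsilon_n}[d_{n+1},g_{\tau_n}].
\end{equation}
Conjugation by $t$ preserves this system, so $t$ commutes with every $d_n$. We will show that $[d_0,b_\varnothing]$ is a non-trivial element of $\gamma_\alpha(\Gamma)$.

\begin{lemma}\label{lemma:commutator}
Let $a,b,h\in\Gamma$ and $K=\langle\!\langle[a,b]\rangle\!\rangle$. If $h$ commutes with $a$, then $[a,[b,h]]\in[K,\Gamma]$. If $h$ commutes with $b$, then $[[a,h],b]\in[K,\Gamma]$.
\end{lemma}
\begin{proof}
Modulo $[K,\Gamma]$ the element $[a,b]$ is central. If $h$ commutes with $a$, this gives
\[
[a,b]=[a,b]^h=[a,b[b,h]]=[a,[b,h]]\cdot[a,b].
\]
The second statement follows by exchanging $a$ and $b$.
\end{proof}

\begin{lemma}\label{lemma:deep}
$[d_0,b_\varnothing]\in\gamma_\alpha(\Gamma)$.
\end{lemma}
\begin{proof}
Fix $\tau\in T\setminus\{\varnothing\}$. We first prove that $d_0$ commutes with $z_\tau$. Let $Z$ be the image in $\Gamma$ of the submodule of $B$ generated by $z_\tau$. It is normalized by $Q$ and centralized by $c$ and $g_\tau$. Let $K_n$ be the normal closure of the elements $[d_n,z]$ with $z\in Z$.

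Modulo $K_{n+1}$, the element $d_{n+1}$ and its conjugates under $Q$ centralize $Z$. By \eqref{eq:d} so does $d_n$, whence $K_n\subseteq K_{n+1}$. If $\tau_n=\tau$, then Lemma \ref{lemma:commutator} shows that $[d_{n+1},g_\tau]$ centralizes $Z$ modulo $[K_{n+1},\Gamma]$, whence $K_n\subseteq[K_{n+1},\Gamma]$. This happens for infinitely many $n$. So $K=\bigcup K_n$ satisfies $K\subseteq[K,\Gamma]$, and $K=1$ by (B3).

In $G$ we have $b_{\tau^-}=z_\tau[b_\tau,t]$. Since $d_0$ commutes with $z_\tau$ and with $t$, Lemma \ref{lemma:commutator} gives
\[
[d_0,b_{\tau^-}]=[d_0,[b_\tau,t]]\in[\langle\!\langle[d_0,b_\tau]\rangle\!\rangle,\Gamma].
\]
The assertion follows from \eqref{eq:depth}.
\end{proof}

\begin{lemma}\label{lemma:nontrivial}
$[d_0,b_\varnothing]\neq1$.
\end{lemma}
\begin{proof}
The elements $1$ and $v_0$ of $\QQ((y))$ are linearly independent over $\QQ(y)$. Choose a $\QQ(y)$-linear map $\varphi:\QQ((y))\to\QQ((y))$ with $\varphi(1)=0$ and $\varphi(v_0)=y^{-1}$. Take $A_0=W$, and let $\beta(v,a)$ be the coefficient of $y^{-1}$ in $\varphi(v)a\in W((y))$. This pairing satisfies \eqref{eq:balanced}, and $\beta(v,a)=0$ whenever $v$ is a rational function.

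Put $w_\sigma=0$ for $\sigma\notin T$. We define $\psi:G\to\Pi(\beta)$ by
\[
t\mapsto t,\qquad c\mapsto(1,0,0),\qquad b_\sigma\mapsto(0,w_\sigma,0),\qquad
g_\tau\mapsto\begin{cases}g,&\tau\in T,\\ 1,&\tau\notin T.\end{cases}
\]
The relation $(g_\tau-1)z_\tau=0$ is respected, since $z_\tau$ maps to $1$ when $\tau\in T$, and $g_\tau$ maps to $1$ otherwise. The image of $M$ consists of rational functions, so it commutes with the image of $B$. Thus $\psi$ is a homomorphism, and it extends to $\Gamma$ by Lemma \ref{lemma:Pi}.

Set $v_n=\sum_{i\geq0}\varepsilon_{n+i}y^i$. We have $[(v,0,0),g]=(yv,0,0)$, so the elements $(v_n,0,0)$ solve the image of the system \eqref{eq:d}. By the uniqueness in Lemma \ref{lemma:equations}, $\psi(d_0)=(v_0,0,0)$. Therefore
\[
\psi([d_0,b_\varnothing])=(0,0,\beta(v_0,w_\varnothing))=(0,0,w_\varnothing)\neq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:omega1}]
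Lemmas \ref{lemma:deep} and \ref{lemma:nontrivial} show that $\gamma_\alpha(EG)\neq1$ for every countable $\alpha$. Theorem \ref{th:upper} gives $\gamma_{\omega_1}(EG)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaS} I. Barnea and S. Shelah, \emph{The abelianization of inverse limits of groups}, Israel J. Math. 227 (2018), 455--483.

\bibitem{BS78} R. Bieri and R. Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. 53 (1978), 258--278.

\bibitem{B75} A. K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975), 133--150.

\bibitem{B77} A. K. Bousfield, \emph{Homological localization towers for groups and $\pi$-modules}, Mem. Amer. Math. Soc. 10 (1977), no. 186.

\bibitem{CI} M. Carelli and S. O. Ivanov, \emph{Transfinite version of the Mittag-Leffler condition for the vanishing of the derived limit}, arXiv preprint, 2023.

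\bibitem{FOS} E. Dror Farjoun, K. Orr and S. Shelah, \emph{Bousfield localization as an algebraic closure of groups}, Israel J. Math. 66 (1989), 143--153.

\bibitem{Ga} T. Ganea, \emph{Homologie et extensions centrales de groupes}, C. R. Acad. Sci. Paris S\'er. A 266 (1968), 556--558.

\bibitem{Ha} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{IM18} S. O. Ivanov and R. Mikhailov, \emph{On lengths of $H\ZZ$-localization towers}, Israel J. Math. 226 (2018), 635--683; arXiv:1605.08198.

\bibitem{IM21} S. O. Ivanov and R. Mikhailov, \emph{$HR$-length of a free group via polynomial functors}, arXiv:2111.11835.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

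\end{thebibliography}

\end{document}
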